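\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mP}{\mathsf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp equivalence of rooted and unrooted\\ nonisomorphic trees and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
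\maketitle

\begin{abstract}
We show that the total variation distance between a random unlabelled tree with $n$ vertices and a random P\'olya tree whose root is forgotten equals $cn^{-1/2}+O(1/n)$ for an explicit constant $c\approx0.217$. We also determine the asymptotically largest discrepancy between the two models on events of any given probability, down to single trees. The rate $n^{-1/2}$, with a positive limiting constant, extends to tree-like classes of graphs and to unlabelled planar graphs, for which even convergence to zero appears to be new.
\end{abstract}

\section{Introduction}

An \emph{unlabelled graph} is an isomorphism class of finite simple graphs. We write $|G|$ for the number of vertices of $G$, and $\omega(G)$ for the number of orbits of its automorphism group on the vertices. Isomorphisms and automorphisms of rooted graphs have to preserve the root. An unrooted graph $G$ has precisely $\omega(G)$ rooted versions, so forgetting the root of a uniform rooted graph introduces a bias.

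The classical example is given by unlabelled unrooted trees (free trees) and unlabelled rooted trees (P\'olya trees). Otter~\cite{otter} showed that their numbers satisfy
\[
f_n\sim c_Fn^{-5/2}\rho^{-n}\qquad\text{and}\qquad a_n\sim c_An^{-3/2}\rho^{-n},
\]
with $\rho\approx0.338322$. Let $\mF_n$ and $\mA_n$ be the uniform free tree and the uniform P\'olya tree with $n$ vertices, and let $F(\cdot)$ be the operation of forgetting the root. Stufler~\cite[Thm.~1.2]{source} proved that for each $1/2<\alpha<1$ there are $c,C>0$ such that all sets $\cE$ of free trees satisfy
\begin{align}\label{eq:old}
|\Pr(F(\mA_n)\in\cE)-\Pr(\mF_n\in\cE)|\le\exp(-cn^{2\alpha-1})+Cn^{\alpha-1}\Pr(F(\mA_n)\in\cE).
\end{align}
Thus the total variation distance is $O(n^{-1/2+\epsilon})$ for each $\epsilon>0$. Our first result gives its exact asymptotics. With $S$ ranging over all P\'olya trees, define $\mu$ and $\sigma^2$ by
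\begin{align}\label{eq:const}
\frac1\mu=1+\sum_S\frac{|S|\rho^{2|S|}}{1-\rho^{|S|}},\qquad
\sigma^2=\mu\sum_S\rho^{2|S|}\left(\mu^2|S|^2\frac{2-\rho^{|S|}}{(1-\rho^{|S|})^2}-\omega(S)^2\right).
\end{align}
Numerically, $\mu\approx0.8224$ and $\sigma^2\approx0.2005$.

\begin{theorem}\label{te:tv}
We have $\sigma>0$, and as $n$ tends to infinity
\[
\dTV(F(\mA_n),\mF_n)=\frac{\sigma}{\mu\sqrt{2\pi n}}+O\left(\frac1n\right).
\]
\end{theorem}

Inequality~\eqref{eq:old} also carries information about rare events. The best possible bound of this kind is
\[
\Delta_n(p)=\max\big\{|\Pr(F(\mA_n)\in\cE)-p|\;:\;\Pr(\mF_n\in\cE)=p\big\},
\]
where $p$ is a multiple of $1/f_n$. By taking complements we may assume $p\le1/2$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $u>0$ let $r(u)$ be the radius of convergence in $z$ of $A(z,u)=\sum_Sz^{|S|}u^{\omega(S)}$, and set
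\[
\Lambda(t)=\log(\rho/r(e^t)),\qquad I(x)=\sup_{t\in\mathbb R}\,(tx-\Lambda(t)).
\]

\begin{theorem}\label{te:events}
Let $p=p_n\in(0,1/2]$ be a multiple of $1/f_n$.
\begin{enumerate}
\item If $\log(1/p)=o(n)$, then $\displaystyle\Delta_n(p)\sim\frac{\sigma}{\mu\sqrt n}\,\varphi(\Phi^{-1}(p))$.
\item If $\log(1/p)/n\to\lambda>0$, then $\Delta_n(p)\sim p\,\max\{|x/\mu-1|:I(x)\le\lambda\}$.
\end{enumerate}
In particular, $\Delta_n(p)=\Theta\big(p\sqrt{\log(1/p)/n}\big)$ as $n\to\infty$, uniformly for $1/f_n\le p\le1/2$.
\end{theorem}

In~\cite{source}, Inequality~\eqref{eq:old} was extended to trees with degree restrictions and to subcritical classes of graphs. We obtain the sharp rate for all of these in Proposition~\ref{pro:treelike}. The phenomenon is moreover not confined to tree-like structures.

\begin{theorem}\label{te:planar}
Let $\mP_n$ and $\mP_n^\bullet$ be the uniform unrooted and the uniform rooted unlabelled connected planar graph with $n$ vertices. There are constants $\mu_P,\sigma_P>0$ such that $(\omega(\mP_n)-\mu_Pn)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma_P^2)$ and
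\[
\dTV(F(\mP_n^\bullet),\mP_n)\sim\frac{\sigma_P}{\mu_P\sqrt{2\pi n}}.
\]
The same holds, with the same constants, for planar graphs that need not be connected.
\end{theorem}

Theorem~\ref{te:planar} relies on Stufler's recent enumeration of unlabelled planar graphs~\cite{planar}, from which we use only the order of magnitude of the counting sequences. For planar graphs we do not obtain an error term or an analogue of Theorem~\ref{te:events}.

The closest earlier work on $\omega$ is by Li, Li and Shi~\cite{lls}. They give a law of large numbers for $\omega(\mF_n)$, and an argument for asymptotic normality of $\omega(\mA_n)$ in which the variance constant is neither determined nor shown to be positive. The order of the automorphism group was studied by Olsson and Wagner~\cite{ow}. Fusy and Pivoteau~\cite{fp} found an exact rate $cn^{-1/2}$ for the bias of their leap generators, by integrating a likelihood ratio against the Gaussian law of a core size. In our setting the core size is the number of fixed points of a random automorphism, on which the proof of~\eqref{eq:old} is based. That number fluctuates more than $\omega$ does: its variance constant is given by~\eqref{eq:const} without the term $\omega(S)^2$. Comparing fixed point counts therefore yields only an upper bound, with a constant that is too large.

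We prove Theorems~\ref{te:tv} and~\ref{te:events} in Section~\ref{sec:proof}, and treat the other classes in Section~\ref{sec:ext}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Proof of main theorems}\label{sec:proof}

Let $\mC_n$ and $\mC_n^\bullet$ be the uniform unrooted and rooted $n$-vertex members of any class of unlabelled graphs, and set $O_n=\omega(\mC_n)$. The law of $F(\mC_n^\bullet)$ has density $O_n/\Ex[O_n]$ with respect to the law of $\mC_n$. Hence
\begin{align}\label{eq:bias}
\Pr(F(\mC_n^\bullet)\in\cE)-\Pr(\mC_n\in\cE)&=\frac{\Ex[O_n-\Ex[O_n];\,\mC_n\in\cE]}{\Ex[O_n]},\\
\label{eq:tv}
\dTV(F(\mC_n^\bullet),\mC_n)&=\frac{\Ex|O_n-\Ex[O_n]|}{2\,\Ex[O_n]}.
\end{align}
In the rest of this section $O_n=\omega(\mF_n)$.

We start with rooted trees. Isomorphic branches at the root of a P\'olya tree share their orbits, and nonisomorphic branches do not. Writing $w_S=z^{|S|}u^{\omega(S)}$, we get $A(z,u)=zu\prod_S(1+w_S/(1-z^{|S|}))$. That is,
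\begin{align}\label{eq:H}
Ae^{-A}=H(z,u):=zu\prod_S\left(1+\frac{w_S}{1-z^{|S|}}\right)e^{-w_S}.
\end{align}
Since $1\le\omega(S)\le|S|$, the function $\Lambda$ is finite and Lipschitz continuous. The factors in~\eqref{eq:H} are $1+O(|w_Sz^{|S|}|+|w_S|^2)$, so $H$ is analytic on the open set where $u\neq0$ and $|z|^2<\min(1,r(|u|),r(|u|^2))$.

Suppose that $z,u>0$ and $A(z,u)\le1$. Summing over stars shows $z<1$, and summing over paths shows $zu\le1/2$. With $q=z\max(1,u)<1$ we have $w_S\le q^{|S|}$, and hence $A(z^2/q,u^2)\le1$. Also $z^2<z\le r(u)$. Thus $H$ is analytic at $(z,u)$. Moreover,
\begin{align}\label{eq:Hz}
\frac{zH_z}{H}=1+\sum_S|S|w_S\left(\frac1{(1-z^{|S|})(1-z^{|S|}+w_S)}-1\right)\ge\frac12.
\end{align}
Indeed, for $u\le1$ the summands are nonnegative. For $u>1$ the bracket is at least $-w_S$, while $|S|w_S\le|S|2^{-|S|}\le1/2$ and $\sum_Sw_S\le1$.

As $H_z=(1-A)e^{-A}A_z$, it follows that $A(\cdot,u)$ does not attain the value $1$ on $(0,r(u))$. If $A(r(u),u)<1$, the implicit function theorem would continue $A(\cdot,u)$ analytically past $r(u)$, contradicting Pringsheim's theorem. Hence
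\begin{align}\label{eq:char}
A(r(u),u)=1\qquad\text{and}\qquad H(r(u),u)=1/e\qquad\text{for all }u>0.
\end{align}
In particular $r(u)<1$, and by~\eqref{eq:Hz} the function $\Lambda$ is analytic on all of $\mathbb R$.

Set $L(s,t)=\log H(\rho e^s,e^t)$. Termwise differentiation at $(0,0)$ gives $L_s=1/\mu$, $L_t=1$, $L_{st}=0$ and
\[
L_{ss}=\sum_S|S|^2\rho^{2|S|}\frac{2-\rho^{|S|}}{(1-\rho^{|S|})^2},\qquad L_{tt}=-\sum_S\omega(S)^2\rho^{2|S|}.
\]
Differentiating $L(-\Lambda(t),t)=-1$ twice, we obtain
\[
\Lambda'(0)=\mu\qquad\text{and}\qquad\Lambda''(0)=\mu(\mu^2L_{ss}+L_{tt})=\sigma^2.
\]
The quantity $k\rho^k/(1-\rho^k)$ is below $0.52$ for $k=1$ and below $0.26$ for $k\ge2$. Since $\sum_S\rho^{|S|}=1$, we get $1/\mu<1.26+0.26\rho<\sqrt2$. Consequently every summand in the formula for $\sigma^2$ is positive.

We pass to free trees using the dissymmetry theorem~\cite[Sec.~4.1]{bll}. The centre of a tree is a vertex or an edge. Pair every other vertex with the incident edge in the direction of the centre, and every other edge with its end closer to the centre. This is a bijection from the non-central vertices and edges to the incident vertex--edge pairs. It commutes with automorphisms, so it preserves stabilisers and their numbers of orbits. When $u$ marks the orbits of the stabiliser, trees with a marked incident pair have generating series $A^2$, and trees with a marked edge have generating series $\frac12(A^2-A(z^2,u^2))+A(z^2,u)$. Hence $f_n(u)=f_n\Ex[u^{O_n}]$ satisfies
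\begin{align}\label{eq:diss}
\sum_{n\ge1}f_n(u)z^n=\frac12-\frac12(1-A(z,u))^2-\frac12A(z^2,u^2)+A(z^2,u).
\end{align}
By~\eqref{eq:H} we have $A=T(H)$, where $T(y)=ye^{T(y)}$ is the tree function. Near $y=1/e$ it is an analytic function of $Z=\sqrt{1-ey}$, with $(1-T)^2=2Z^2-\frac{4\sqrt2}3Z^3+\cdots$. By~\eqref{eq:Hz} and~\eqref{eq:char}, near $(\rho,1)$ the function $1-eH$ equals $1-z/r(u)$ times a nonvanishing analytic function. The series $H(z,1)=z\exp(\sum_{i\ge2}A(z^i,1)/i)$ has nonnegative coefficients, and those of $z,z^3,z^4$ are positive. Thus $|H(z,1)|<1/e$ for $|z|\le\rho$ with $z\ne\rho$. The last two terms of~\eqref{eq:diss} are analytic at $(z,1)$ for all $|z|\le\rho$. Therefore Lemma~\ref{le:qp} applies to $O_n$ with $\beta=3/2$. It yields
\[
\Ex[O_n]=\mu n+O(1)\qquad\text{and}\qquad\Ex|O_n-\Ex[O_n]|=\sigma\sqrt{2n/\pi}+O(1).
\]
Inserting this into~\eqref{eq:tv} proves Theorem~\ref{te:tv}.

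\medskip
For Theorem~\ref{te:events} we also need large deviations. Fix $u>0$ and set $a_n(u)=[z^n]A(z,u)$. Given P\'olya trees of sizes $k\le l$, attach the second as a new branch at the root of the first. It is the unique largest branch, so $a_{k+l}(u)\ge a_k(u)a_l(u)$. By Fekete's lemma, $a_n(u)^{1/n}\to1/r(u)$. Next, with $k=\lfloor(n-1)/2\rfloor$ and $n$ large,
\[
u\,a_k(u)a_{k-1}(u)a_{n-2k}(u)\le f_n(u)\le a_n(u)+a_{n/2}(u),
\]
where the last term is absent for odd $n$. The lower bound counts trees whose unique centroid has three branches of the stated distinct sizes. The upper bound holds since a free tree either has a vertex fixed by all automorphisms, or consists of two copies of a P\'olya tree joined by an edge. As $r(u)<1$, we get $\frac1n\log\Ex[e^{tO_n}]\to\Lambda(t)$ for all real $t$. By the G\"artner--Ellis theorem~\cite[Thm.~2.3.6]{dz}, $O_n/n$ satisfies the large deviation principle with rate function $I$.

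Let $W$ be either of the two variables $\pm(O_n-\Ex[O_n])$, and let $M$ be the maximum of $\Ex[W;\mF_n\in\cE]$ over all $\cE$ of probability $p$. By~\eqref{eq:bias} it suffices to determine $M$ for both signs. The maximum is attained by the $pf_n$ trees with the largest values of $W$. Hence for all $x\geq 0$
\begin{align}\label{eq:M}
M\le xp+\Ex[W;W>x],\qquad\text{and}\qquad M\ge xp\quad\text{if }\Pr(W\ge x)\ge p.
\end{align}
Passing to subsequences, there are three cases.

Suppose first that $p$ has a positive limit. By Lemma~\ref{le:qp}, $W/(\sigma\sqrt n)$ is asymptotically standard normal and uniformly integrable, so its quantile function converges in $L^1$. Thus $M\sim\sigma\sqrt n\int_0^p\Phi^{-1}(1-s)\,ds=\sigma\sqrt n\,\varphi(\Phi^{-1}(p))$.

Suppose next that $p\to0$ and $\log(1/p)=o(n)$. Set $x_0=\sigma\sqrt{2n\log(1/p)}$ and fix $0<\epsilon<1$. The moderate deviation estimate of Lemma~\ref{le:qp} gives, for large $n$,
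\[
\Pr(W\ge(1-\epsilon)x_0)\ge p\qquad\text{and}\qquad\Pr(W>(1+\epsilon)x_0)\le p^{1+\epsilon}.
\]
All moments of $W/\sqrt n$ are bounded, so H\"older's inequality gives $\Ex[W;W>(1+\epsilon)x_0]=O(p\sqrt n)=o(px_0)$. By~\eqref{eq:M}, $M\sim px_0\sim\sigma\sqrt n\,\varphi(\Phi^{-1}(p))$.

Finally suppose that $\log(1/p)/n\to\lambda>0$. The set $\{I\le\lambda\}$ is a compact interval $[\mu-d_-,\mu+d_+]$, and $d_\pm>0$ because $\sigma>0$. By convexity, $I<\lambda$ in its interior. Hence for small $\epsilon>0$ and large $n$ we have $\Pr(W\ge(d_\pm-\epsilon)n)\ge p$ and $\Pr(W>(d_\pm+\epsilon)n)=o(p)$. As $|W|\le n$, it follows from~\eqref{eq:M} that $M\sim pd_\pm n$.

This proves both asymptotic formulas. The uniform estimate follows by taking subsequences, since $\log f_n=O(n)$. The proof of Theorem~\ref{te:events} is complete.

\section{Extensions}\label{sec:ext}

From here on $\rho$, $\mu$ and $\sigma$ refer to the class under consideration, and $c_n$ and $c_n^\bullet$ count its unrooted and rooted unlabelled members with $n$ vertices.

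\subsection{Trees with degree restrictions and subcritical classes of graphs}

We use the language of species and cycle index series~\cite{bll}. Let $\cC$ be one of the following classes of connected graphs.
\begin{itemize}
\item The trees with all degrees in a set $\Omega$ of positive integers that contains $1$ and some integer $\ge3$. Put $\cR_0=\mathrm{SET}_\Omega$ and $\cR=\mathrm{SET}_{\Omega-1}$.
\item The connected graphs with blocks in a nonempty class $\cB$, assumed to be subcritical in the unlabelled sense of~\cite[Def.~10]{dfkkr} and~\cite[Sec.~3.2]{source}. Put $\cR_0=\cR=\mathrm{SET}\circ\cB'$.
\end{itemize}
In both cases $\cC^\bullet=\cX\cdot\cR_0(\cA)$ with $\cA=\cX\cdot\cR(\cA)$. Let $A(z)$ be the ordinary generating series of $\cA$, let $\rho$ be its radius of convergence, and let $\tau=A(\rho)$. Set $\Psi(y,z)=Z_\cR(y,A(z^2),A(z^3),\ldots)$, and define $\Psi_0$ likewise. We use two facts:
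\begin{enumerate}
\item[(a)] $0<\rho<1$, $\tau<\infty$, and $\Psi,\Psi_0$ converge in a neighbourhood of $(\tau,\rho)$.
\item[(b)] The series $Z_\cC(0,z^2,z^3,\ldots)$ has radius of convergence larger than $\rho$.
\end{enumerate}
For subcritical classes these restate the definition. (Note that $\tau<\infty$ forces $\rho<1$, as the coefficients are integers.) For trees, $\tau<\infty$ follows from $A(z)\ge zA(z)^k/k!$ for some $k\ge2$. Moreover $\Psi,\Psi_0$ are dominated by $\exp(y+\sum_{i\ge2}A(z^i)/i)$, and the series in (b) is dominated by $A(z^2)$. We only consider $n$ with $c_n>0$.

\begin{proposition}\label{pro:treelike}
There are $\mu,\sigma>0$ such that $(\omega(\mC_n)-\mu n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$ and
\[
\dTV(F(\mC_n^\bullet),\mC_n)\sim\frac{\sigma}{\mu\sqrt{2\pi n}}.
\]
For all $\cE$ with $p=\Pr(\mC_n\in\cE)>0$ we have $|\Pr(F(\mC_n^\bullet)\in\cE)-p|\le Cp\sqrt{\log(e/p)/n}$.
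\end{proposition}

\begin{proof}
Let $\mG$ be $\mC_n^\bullet$ or $\mC_n$. As in~\cite{source}, let $\alpha$ be a uniform automorphism of $\mG$ and $N$ its number of fixed points. By Burnside's lemma $\Ex[N\mid\mG]=\omega(\mG)$. Our plan is to show that $N$ is asymptotically normal and that $N-\omega(\mG)$ acts as independent Gaussian noise.

\emph{Step 1: fixed points.} The series $Y=Z_\cA(zu,z^2,z^3,\ldots)$ satisfies $Y=zu\Psi(Y,z)$. For $\mG=\mC_n^\bullet$ we have $c_n^\bullet\Ex[u^N]=[z^n]zu\Psi_0(Y,z)$. By (a), Pringsheim's theorem and the implicit function theorem, $\rho\Psi_y(\tau,\rho)=1$. Since $\Psi_{yy}$ and $\partial_y\Psi_0$ are positive at $(\tau,\rho)$, both $Y$ and $zu\Psi_0(Y,z)$ have a square-root singularity near $(z,u)=(\rho,1)$, see~\cite[Sec.~2.2]{drmota}. Let $d=\gcd\{|S|-1:S\in\cA\}$. All sizes in $\cC$ are congruent modulo $d$. If $|z|\le\rho$ and $z^d\ne\rho^d$, then $|A(z)|<\tau$ and $|z\Psi_y(A(z),z)|<1$, so both series are analytic at $(z,1)$. Lemma~\ref{le:qp} yields $c_n^\bullet=\Theta(n^{-3/2}\rho^{-n})$ and
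\begin{align}\label{eq:N}
\frac{N-\mu n}{\sqrt n}\xrightarrow{d}\mathcal N(0,\sigma_*^2),\qquad\Pr(|N-\mu n|\ge x)\le Ce^{-cx^2/n},
\end{align}
with $\sigma_*\ge0$ and $\mu=\Psi/(\Psi+\rho\Psi_z)>0$, evaluated at $(\tau,\rho)$.

A rooted graph with an automorphism is an unrooted one with a marked fixed point. Thus, for $k\ge1$, the probability of $N=k$ for $\mC_n$ equals that for $\mC_n^\bullet$ multiplied by $c_n^\bullet/(kc_n)\le n/k$. By (b), the probability of $N=0$ is exponentially small. Hence the tail bound in~\eqref{eq:N} holds for $\mC_n$ as well. It implies $c_n^\bullet/c_n=\Ex[\omega(\mC_n)]\sim\mu n$, so the limit theorem also carries over. By the conditional Jensen inequality, in both models
\begin{align}\label{eq:subg}
\Ex\big[\exp(c(\omega(\mG)-\mu n)^2/n)\big]\le C.
\end{align}
Together with~\eqref{eq:bias} and the upper bound in~\eqref{eq:M} for $x=C\sqrt{n\log(e/p)}$, this proves the last assertion of the proposition.

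\emph{Step 2: the tree of fixed points.} Let $\mG=\mC_n^\bullet$. The recursive decomposition arranges its vertices in a rooted tree. Let $\mG_v$ be the rooted graph induced by $v$ and its descendants. The fixed points of $\alpha$ form a subtree containing the root. For fixed $v$, let $\xi_v$ be the number of fixed children, and let $\zeta_v=\sum_w|\mG_w|$ with $w$ ranging over the other children. The \emph{mark} of $v$ is the isomorphism type of the rooted graph formed by $v$, these graphs $\mG_w$, and the fixed children numbered in a uniform order. The marked tree determines $\mG$.

We use the following probabilistic form of the equations in Step~1, see~\cite{ps,enriched}. The marked tree is a Galton--Watson tree with independent marks, conditioned on $\sum_v(1+\zeta_v)=n$. The pair $(\xi,\zeta)$ has generating function $\Psi(\tau y,\rho z)/\Psi(\tau,\rho)$, with $\Psi_0$ in place of $\Psi$ at the root. It has exponential moments, and $\Ex[\xi]=1$ away from the root. The conditioning event has probability $\Theta(n^{-3/2})$.

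Call an event \emph{very likely} if it fails with probability $O(n^{-j})$ for every $j$. In depth-first order, the marks of the unconditioned tree are an initial segment of an independent sequence, and fringe copies of a marked tree $T$ are occurrences of a fixed word. Let $N_T$ count these copies, and let $p_T$ be the probability that the unconditioned tree at a non-root vertex equals $T$. Note that $\sum_Tp_T=1$. By~\eqref{eq:N}, the bounded differences inequality and Markov's inequality for high moments, for each $T$ and $\epsilon>0$ it is very likely that
\begin{align}\label{eq:lln}
|N_T/n-\mu p_T|\le\epsilon\qquad\text{and}\qquad\sum_{v\text{ fixed}}(\xi_v+\zeta_v)^4\le Cn.
\end{align}

\emph{Step 3: the conditional variance.} For a graph $G$, let $V(G)$ be the variance of the number of fixed points of a uniform automorphism. Call a vertex \emph{stable} if all automorphisms fix it. For stable $v$, let $K_v$ be the union of the vertex sets of $\mG_w$ over its non-stable children $w$. All edges leaving $K_v$ end at stable vertices, so $\Aut(\mG)$ is the direct product of its restrictions to the sets $K_v$. Hence, given $\mG$, the difference $N-\omega(\mG)$ is a sum of independent centred variables bounded by the numbers $|K_v|$.

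A non-stable vertex is moved by $\alpha$ with probability at least $1/2$, so $|K_v|\le2\Ex[\zeta_v\mid\mG]$. The sum in~\eqref{eq:lln} is always at most $n^4$. Thus, by Jensen's and Markov's inequalities, very likely
\begin{align}\label{eq:four}
\sum_{v\text{ stable}}|K_v|^4\le Cn.
\end{align}

Fix $L$ and call $v$ \emph{large} if $|\mG_v|>L$. Let $V_L$ be the sum of $V(\mG_w)$ over all fixed $w$ that are not large but have a large parent. The stable $w$ in this sum account precisely for the contributions to $V(\mG)$ of those $K_v$ for which $v$ is not large. The other $\mG_w$ are disjoint and lie in sets $K_v$ with $v$ large. Hence very likely
\[
|V(\mG)-V_L|\le\sum_{v\text{ stable, large}}|K_v|^2\le\big(Cn\cdot\#\{\text{large fixed vertices}\}\big)^{1/2}.
\]
The number of large fixed vertices is $N-\sum N_T$, with the sum over the finitely many $T$ that encode graphs with at most $L$ vertices. By telescoping, $V_L$ is a linear combination of the same $N_T$, with coefficients independent of $n$. By~\eqref{eq:lln} there are therefore constants $s_L$ and $\epsilon_L\to0$ such that very likely $|V(\mG)/n-s_L|\le\epsilon_L$. It follows that $s_L$ has a limit $s$, and for each $\epsilon>0$ very likely
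\begin{align}\label{eq:V}
|V(\mG)/n-s|\le\epsilon.
\end{align}

Since $c_n^\bullet\le nc_n$, a very likely property of $\mC_n^\bullet$ very likely holds for all rooted versions of $\mC_n$ at once. In particular, by~\eqref{eq:lln}, very likely all blocks of $\mC_n$ have $O(n^{1/4})$ vertices. If such a graph has no stable vertex, then the centre of its block tree is a block, and the largest graph hanging from a vertex of this block occurs twice and has $k\ge cn^{3/4}$ vertices. Replacing both copies by single vertices shows that there are at most $\sum_kn^2c_{n-2k+2}[z^k]A(z)=o(c_n)$ such graphs. Hence with high probability $\mC_n$ has a stable vertex. Rooting there does not change the automorphism group. So the product structure, \eqref{eq:four} and~\eqref{eq:V} hold with high probability for $\mC_n$ too.

\emph{Step 4: removing the noise.} By~\eqref{eq:four} and~\eqref{eq:V}, Lyapunov's theorem applies conditionally on $\mG$. In both models we get
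\[
\Ex\big[e^{it(N-\mu n)/\sqrt n}\big]=e^{-st^2/2}\,\Ex\big[e^{it(\omega(\mG)-\mu n)/\sqrt n}\big]+o(1).
\]
By~\eqref{eq:N}, $(\omega(\mG)-\mu n)/\sqrt n$ converges to $\mathcal N(0,\sigma^2)$ with $\sigma^2=\sigma_*^2-s$. By~\eqref{eq:subg} all moments converge. In view of~\eqref{eq:tv}, it only remains to show that $\sigma>0$.

\emph{Step 5: positivity.} There are $S_+,S_-\in\cA$ of equal size with $\omega(S_+)\ne\omega(S_-)$. For trees, pick $k\ge2$ in $\Omega-1$ and take the complete $k$-ary tree of height two and the $k$-ary caterpillar of height $k+1$. For graphs, attach a second copy of a rooted block either to the root or to another vertex of the first copy.

Let $\mG=\mC_n^\bullet$, and call $v$ a \emph{site} with sign $\pm1$ if $\mG_v\cong S_\pm$. Delete the descendants of all sites and forget the signs, but remember which vertices are sites. Given this skeleton, $\mG$ is a uniform orbit of sign assignments under the automorphism group of the skeleton. By the orbit--stabiliser theorem, we may generate $\mG$ together with the restriction of $\alpha$ by choosing a uniform pair of an automorphism of the skeleton and an assignment that it preserves. So, given the skeleton and this automorphism, the cycles of sites receive independent uniform signs.

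Let $J$ be the sum of all signs, and $J_1$ the sum of the signs of fixed sites. By~\eqref{eq:lln},
\[
\Ex[JJ_1]=\Ex[\#\{\text{fixed sites}\}]\ge cn,\qquad
\Ex[J^2]=\Ex\Big[\sum_{\text{cycles }\gamma\text{ of sites}}|\gamma|^2\Big]\le n+\Ex\Big[\sum_v\zeta_v^2\Big]\le Cn.
\]
The variable $J_2=\Ex[J_1\mid\mG]$ is the signed number of orbits of sites. Since $\Ex[JJ_2]=\Ex[JJ_1]$, the Cauchy--Schwarz inequality gives $\Ex[J_2^2]\ge cn$. Reversing all signs yields a graph $\mG'$ distributed like $\mG$, with $\omega(\mG)-\omega(\mG')=(\omega(S_+)-\omega(S_-))J_2$. Hence $4\,\mathrm{Var}(\omega(\mG))\ge\Ex[J_2^2]\ge cn$, and $\sigma>0$.
\end{proof}

\subsection{Planar graphs}

We now prove Theorem~\ref{te:planar}, using two enumerative results. By~\cite[Thm.~1.1]{planar}, the numbers of connected and of all unlabelled planar graphs satisfy, for some $\rho>0$,
\begin{align}\label{eq:cn}
c_n=\Theta(n^{-7/2}\rho^{-n})\qquad\text{and}\qquad g_n=\Theta(n^{-7/2}\rho^{-n}).
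\end{align}
By Bender and Wormald~\cite{bw}, the number $q_{v,e}$ of rooted $3$-connected planar maps with $v$ vertices and $e$ edges satisfies
\begin{align}\label{eq:bw}
q_{i+1,i+j}=\frac{1+o(1)}{3^5ij}\binom{2i}{j+3}\binom{2j}{i+3}
\end{align}
uniformly as $i+j\to\infty$. We will describe $\mP_n$ as a giant $3$-connected graph decorated with almost independent pieces. Such descriptions are familiar for planar maps~\cite{gw} and labelled planar graphs~\cite{gnr}. The main difficulty is that the piece sizes have infinite variance, whereas we need to control $\omega(\mP_n)$ on the scale $\sqrt n$.

A \emph{vertex piece} is an unlabelled rooted connected planar graph. An \emph{edge piece} is an unlabelled connected graph with two ordered poles, such that making the poles adjacent gives a planar graph, and every component left by deleting the poles is adjacent to both poles. For an edge piece $P$, automorphisms have to fix the poles, and neither $|P|$ nor $\omega(P)$ counts them.

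Let $K$ be a $3$-connected planar graph with a reference orientation. Its vertices and edges are called \emph{positions}. A \emph{decoration} $f$ assigns to each position a piece of the matching kind, and substituting the pieces yields a connected planar graph $K[f]$. By Tutte's decomposition~\cite{tutte}, the representations $G=K[f]$ correspond to the $3$-connected components of the blocks of $G$. There are at most $|G|$ of these, and each component other than $K$ lies within a single piece, poles included.

A \emph{split} of a connected planar graph $G$ is a pair $(G_1,G_2)$ of connected induced subgraphs with union $G$ that share one or two vertices. Let $b(G)$ be the maximum of $\min(|G_1|,|G_2|)$ over all splits. Let $G_i^+$ be $G_i$ with the shared vertices made adjacent. It is a minor of $G$, hence planar. We can recover $G$ from $G_1^+$ and $G_2^+$, a marked vertex or oriented edge in each, and one further bit. By~\eqref{eq:cn},
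\begin{align}\label{eq:split}
\Pr(\mP_n\text{ has a split with }\min(|G_1|,|G_2|)=k)=O(nk^{-5/2}).
\end{align}
In particular $\Pr(b(\mP_n)\ge k)=O(nk^{-3/2})$.

\begin{lemma}\label{le:core}
If $n=|G|$ is large and $b=b(G)\le n/10$, then $G=K[f]$ for some $K$ and some decoration whose pieces all have size at most $b$.
\end{lemma}
\begin{proof}
A side of a split with at most $2n/3+2$ vertices has at most $b$ vertices, since the other side has more than $b$. If deleting some vertex left only components with at most $n/2$ vertices, grouping them would contradict this. So a centroid of the block tree yields a block $B$ such that each graph hanging from a vertex of $B$ has at most $n/2+1$, and hence at most $b$, vertices. In particular $|B|\ge10$.

Weight each vertex of $B$ by the size of its hanging graph. Every edge of Tutte's decomposition tree of $B$ separates $B$ along two vertices. Direct it away from a side whose weight, without these two vertices, is at most $n/2$. A sink is a cycle, a bond or a $3$-connected graph from which $G$ arises by substituting pieces of size at most $b$. For a cycle or a bond, collecting consecutive pieces would give a split with a side of size between $n/3$ and $2n/3$. Hence the sink is $3$-connected.
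\end{proof}

By~\eqref{eq:cn} there are $O(k^{-5/2}\rho^{-k})$ pieces of size $k\geq1$. Let $x$ and $y$ be the finite sums of $\rho^{|P|}$ over all vertex pieces and all edge pieces. The \emph{Boltzmann laws} give $P$ probability $\rho^{|P|}/x$ and $\rho^{|P|}/y$, respectively. Let $\mathsf f$ be a decoration by independent Boltzmann pieces. For any isomorphism invariant $h\ge0$, the orbit--stabiliser theorem gives
\begin{align}\label{eq:count}
\rho^n\sum_{(K,f):\,|K[f]|=n}\frac{h(K,f)}{|\Aut(K,f)|}=\sum_K\frac{x^{v(K)}y^{e(K)}}{|\Aut(K)|}\,\Ex\big[h(K,\mathsf f);\,|K[\mathsf f]|=n\big].
\end{align}
Both sums are over isomorphism classes, and $\Aut(K,f)$ is the stabiliser of $f$ in $\Aut(K)$. By Whitney's theorem $\Aut(K)$ acts freely on the $4e(K)$ flags of the unique embedding. Hence $|\Aut(K,f)|\le12n$, and the graphs $K$ with $v$ vertices and $e$ edges have total weight $w_{v,e}=q_{v,e}x^vy^e/(4e)$ in~\eqref{eq:count}. Also
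\begin{align}\label{eq:finite}
\sum_{v,e}w_{v,e}\le\sum_nnc_n\rho^n<\infty.
\end{align}

\begin{lemma}\label{le:weights}
There are $0<\theta<1$ and $a,\gamma>0$ such that, uniformly in $v$ as $m=v+e\to\infty$,
\[
w_{v,e}=\binom mv\theta^v(1-\theta)^e\,m^{-7/2}\Big(\gamma\exp\big(-a(v-\theta m)^2/m\big)+o(1)\Big).
\]
\end{lemma}
\begin{proof}
Set $\eta(s,t)=(s+t)\log(s+t)-s\log s-t\log t$. On the cone $3v/2\le e\le3v$ define
\[
\psi(v,e)=\eta(e-v,3v-e)+\eta(v,2e-3v)+v\log x+e\log y.
\]
Outside the cone $w_{v,e}=0$. Inside, \eqref{eq:bw} and Stirling's formula give $w_{v,e}\le m^{O(1)}\exp\psi(v,e)$. For $v/m$ in compact subsets of $(1/4,2/5)$ they give $w_{v,e}\sim g(v/m)m^{-4}\exp\psi(v,e)$ with $g$ positive and continuous. We have
\[
\partial_e^2\psi=\frac1{e-v}-\frac1{3v-e}-\frac4{2e-3v}<-\frac1e<\partial_e^2\eta(v,e)<0.
\]
As $\psi$ and $\eta$ are homogeneous of degree one, both $\psi$ and $\psi-\eta$ have negative second derivative along the segment $v+e=1$. The slope of $\psi$ is infinite at both ends, so it attains its maximum on the segment at an interior point $(\theta,1-\theta)$.

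By~\eqref{eq:finite} this maximum is at most zero. If it were negative, Lemma~\ref{le:core} and~\eqref{eq:count} would give $\Pr(b(\mP_n)\le n^{3/4})\le n^{O(1)}\sum_{v+e\ge n^{1/4}}w_{v,e}\to0$, contradicting~\eqref{eq:split}. So it is zero. Thus on the segment the function $\psi-\eta-v\log\theta-e\log(1-\theta)$ has negative second derivative and a double zero at $\theta$. This function is the exponent in the ratio of $w_{v,e}$ to the binomial probability, and the claim follows.
\end{proof}

Let $P,P_1,P_2,\ldots$ be independent pieces, each a Boltzmann vertex piece with probability $\theta$ and a Boltzmann edge piece otherwise. Set $\nu=\Ex|P|<\infty$ and $\mu=\Ex[\omega(P)]/\nu\in(0,1]$. Define
\[
S_m=\sum_{i\le m}|P_i|,\qquad Z_m=\sum_{i\le m}(\omega(P_i)-\mu|P_i|),\qquad D_m=\#\{i\le m:P_i\text{ is a vertex piece}\}-\theta m.
\]
Call $(K,f)$ \emph{rigid} if for each nontrivial $\alpha\in\Aut(K)$ there are four disjoint pairs of positions $\{s,\alpha s\}$ with $|f(s)|\ne|f(\alpha s)|$. Set $k_0=n^{19/20}$. For $n^{2/3}\le k\le k_0$, call an $n$-vertex graph $G$ \emph{$k$-typical} if $G=K[f]$ for a rigid pair $(K,f)$ with $m$ positions, all pieces have size at most $k$, and
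\begin{align}\label{eq:typ}
|\nu m-n|\le k\log^2n,\qquad\Big|\sum_s\omega(f(s))-\mu n\Big|\le k\log^2n.
\end{align}
In this case, for large $n$, $K$ has at least $m/4\geq cn$ vertices and is the unique largest $3$-connected component. By rigidity all automorphisms of $G$ fix it pointwise, so $\omega(G)=\sum_s\omega(f(s))$.

Let $\omega(G,R)$ be the number of orbits of the pointwise stabiliser of $R$. Let $\delta(G)$ be the maximum of $|\omega(G,R)-\mu|G||$ over all $R$ that are empty, a single vertex, or the two ends of an edge. In a $k$-typical graph, fixing such a set affects the orbits in only one piece. Hence
\begin{align}\label{eq:delta}
\delta(G)\le2k\log^2n\qquad\text{if $G$ is $k$-typical.}
\end{align}

\begin{lemma}\label{le:typical}
Uniformly for $n^{2/3}\le k\le k_0$, the probability that $b(\mP_n)\le k$ and $\mP_n$ is not $k$-typical is $O(n^{-10})$.
\end{lemma}
\begin{proof}
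By Lemma~\ref{le:core}, such a graph equals $K[f]$ with pieces of size at most $k$ and $n^{1/20}\le m\le4n$ positions. It suffices to show that the pairs that are not rigid or violate~\eqref{eq:typ} contribute less than any power of $1/n$ to the right side of~\eqref{eq:count}.

By Whitney's theorem, a nontrivial $\alpha\in\Aut(K)$ cannot fix a vertex and all edges incident with it. Hence it moves at least $v(K)/2\ge m/8$ positions, and there are at least $m/24$ disjoint pairs $\{s,\alpha s\}$. Under $\mathsf f$ these pairs receive different sizes independently, with probability bounded away from zero. So $(K,\mathsf f)$ fails to be rigid with probability $O(m\exp(-cm))$, and we may sum over $K$ using~\eqref{eq:finite}.

For~\eqref{eq:typ}, Lemma~\ref{le:weights} lets us work with $P_1,\ldots,P_m$. Replace the summands of $S_m$ and $Z_m$ by zero whenever $|P_i|>k$. They are then bounded by $k$ and have variance $O(k^{1/2})$, and their means change by $O(k^{-1/2})$. Since $mk^{-1/2}=O(k)$ and $mk^{1/2}=O(k^2)$, Bernstein's inequality bounds the probability of a violation by $C\exp(-c\log^2n)$.
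\end{proof}

The next lemma is the key estimate. The trivial bound $\delta\le n$ for graphs with a balanced split would be just too weak for it.

\begin{lemma}\label{le:var}
We have $\Ex[\delta(\mP_n);\,b(\mP_n)>k_0]=o(\sqrt n)$ and $\Ex[(\omega(P)-\mu|P|)^2]<\infty$.
\end{lemma}
\begin{proof}
Call a split with $n_i=|G_i|>k_0$ for $i=1,2$ \emph{good} if each $G_i^+$ is $n_i^{3/4}$-typical and $|n_1-n_2|>2n^{3/4}\log^2n$. By~\eqref{eq:split} and Lemma~\ref{le:typical}, the proportion of $l$-vertex graphs that are not $l^{3/4}$-typical is $O(l^{-1/8})$. The count leading to~\eqref{eq:split} therefore shows that $\mP_n$ has a split with both sides larger than $k_0$ that is not good with probability
\begin{align}\label{eq:bad}
O(nk_0^{-3/2}k_0^{-1/8})+O(n^{-3/4}\log^2n)=O(n^{-0.54}).
\end{align}

Suppose that $G$ has a good split, with $G_i^+=K_i[f_i]$. We obtain $G$ from $G_i^+$ by attaching the other side at a vertex or substituting it for an edge. Hence $G=K_i[f_i']$, where $f_i'$ differs from $f_i$ in at most three positions: one piece and possibly the vertex pieces at its poles. Any $3$-connected component other than $K_1,K_2$ lies in a single piece of $f_1'$ and in a single piece of $f_2'$. It thus has $O(n^{3/4})$ vertices in each $G_i$, whereas $K_1$ and $K_2$ have at least $ck_0$ vertices. By~\eqref{eq:typ}, $K_1$ and $K_2$ have different numbers of positions. So every automorphism of $G$ preserves each $K_i$, and by rigidity fixes it pointwise. The unaffected pieces of $f_1$ and $f_2$ therefore keep their orbits in $G$, and they cover all but $O(n^{3/4})$ vertices. It follows that $\delta(G)=O(n^{3/4}\log^2n)$.

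Since $\Pr(b(\mP_n)>k_0)=O(n^{-0.425})$ and $\delta\le n$, we deduce from~\eqref{eq:bad} that
\[
\Ex[\delta(\mP_n)^j;\,b(\mP_n)>k_0]=O(n^{j-0.54}),\qquad j=1,2.
\]
This proves the first claim. Summing over the dyadic values $k=2^{-i}k_0\ge n^{2/3}$ and using~\eqref{eq:split}, \eqref{eq:delta} and Lemma~\ref{le:typical}, we get
\[
\Ex[\delta(\mP_n)^2;\,b(\mP_n)\le k_0]\le C\sum_knk^{-3/2}\,k^2\log^4n=O(n^{1.48}).
\]
Every piece arises from a connected planar graph $G$ by marking a vertex, or by marking and possibly deleting an oriented edge. Each $G$ gives $O(|G|)$ pieces $Q$, and they satisfy $|\omega(Q)-\mu|Q||\le\delta(G)+2$. Hence
\[
\Ex[(\omega(P)-\mu|P|)^2]\le C\sum_nnc_n\rho^n\,n^{1.48}\le C\sum_nn^{-1.02}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:planar}]
Set $W_n=(\omega(\mP_n)-\mu n)/\sqrt n$, and let $\cG$ be the event that $\mP_n$ is $k_0$-typical. By~\eqref{eq:split} and Lemmas~\ref{le:typical} and~\ref{le:var},
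\begin{align}\label{eq:off}
\Ex[1+|W_n|;\,\cG^c]\to0.
\end{align}
Let $M=\{m:|\nu m-n|\le k_0\log^2n\}$. Let $\cH_m$ be the event that $\max_{i\le m}|P_i|\le k_0$ and $|Z_m|\le k_0\log^2n$. A typical graph determines its pair $(K,f)$, and $\Aut(K,f)$ is trivial. Hence~\eqref{eq:count} and Lemma~\ref{le:weights} give, for any $h\geq0$ of polynomial growth,
\begin{align}\label{eq:rep}
\Ex[h(W_n);\cG]=\gamma_n\sum_{m\in M}\Ex\Big[h(Z_m/\sqrt n)\big(\exp(-aD_m^2/m)+o(1)\big);\,S_m=n,\ \cH_m\Big]+o(1).
\end{align}
Here $\gamma_n=\gamma(n/\nu)^{-7/2}/(c_n\rho^n)=\Theta(1)$, and the inner error term is uniform. The outer one accounts for the non-rigid pairs, which were bounded in the proof of Lemma~\ref{le:typical}.

Let $J$ be the number of $m$ with $S_m=n$. Given the walk up to its first visit to $n$, the number $J$ is geometric with a fixed parameter. Further visits are caused by pieces of size zero, which do not change $Z_m$. Taking $h(t)=t^2$ and using Doob's inequality and Lemma~\ref{le:var}, we obtain
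\[
\Ex[W_n^2;\cG]\le\frac Cn\,\Ex\Big[\max_{m\le2n/\nu}Z_m^2\Big]+o(1)=O(1).
\]
Together with~\eqref{eq:off}, this shows that $(W_n)$ is uniformly integrable.

Now let $h$ be bounded and Lipschitz, and set $m_0=\lfloor(n-2k_0\log^2n)/\nu\rfloor$. Since $\Ex[|P|^{4/3}]<\infty$, the Marcinkiewicz--Zygmund law gives $S_m=\nu m+o(m^{3/4})$ almost surely. Hence $n-S_{m_0}\to\infty$, and with high probability all solutions of $S_m=n$ lie in $M$ and $\max_{i\le2n/\nu}|P_i|\le k_0$. By Kolmogorov's inequality, with high probability $\cH_m$ holds for all $m\in M$, and
\[
\max_{m\in M}\big(|Z_m-Z_{m_0}|+|D_m-D_{m_0}|\big)=o_p(\sqrt n).
\]
As $\Ex[J^2]=O(1)$, the sum in~\eqref{eq:rep} equals
\[
\Ex\big[h(Z_{m_0}/\sqrt n)\exp(-a\nu D_{m_0}^2/n)\,J\big]+o(1).
\]
By the renewal theorem, $\Ex[J\mid P_1,\ldots,P_{m_0}]\to1/\nu$ in $L^1$. By Lemma~\ref{le:var}, $(Z_{m_0},D_{m_0})/\sqrt n$ converges to a centred Gaussian vector $(Z,D)$. This vector is nondegenerate, because the two rooted paths with three vertices have different values of $\omega$. Dividing~\eqref{eq:rep} by the same identity for $h=1$ yields
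\[
\Ex[h(W_n)]\to\frac{\Ex[h(Z)\exp(-a\nu D^2)]}{\Ex[\exp(-a\nu D^2)]}.
\]
The reweighted law of $(Z,D)$ is again centred, Gaussian and nondegenerate. So $W_n$ converges to $\mathcal N(0,\sigma_P^2)$ with $\sigma_P>0$. Uniform integrability and~\eqref{eq:tv} give the claimed asymptotics with $\mu_P=\mu$.

Finally, consider the uniform unlabelled planar graph with $n$ vertices. For $1\le k<n/2$, it has a component with $n-k$ vertices with probability $c_{n-k}g_k/g_n=O(k^{-7/2})$. In that case the component is uniform, and the rest contributes at most $k$ orbits. If no component has more than $n/2$ vertices, the components can be grouped into two parts with at least $n/3$ vertices each. By~\eqref{eq:cn} this has probability $O(n^{-5/2})$. Hence the limit law and uniform integrability carry over, and~\eqref{eq:tv} applies again.
\end{proof}

\section*{Appendix}

We collect standard consequences of singularity analysis.

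\begin{lemma}\label{le:qp}
Let $0\le X_n\le n$ be random integers with $\Ex[u^{X_n}]=[z^n]Y(z,u)/[z^n]Y(z,1)$. Suppose that $Y$ continues analytically to each point $(z,1)$ with $|z|\le\rho$ and $z\ne\rho$, and that near $(\rho,1)$
\[
Y(z,u)=g(z,u)+h(z,u)(1-z/r(u))^\beta,
\]
with $\beta\in\{1/2,3/2\}$, analytic $g,h,r$, $r(1)=\rho$ and $h(\rho,1)\ne0$. Set $\Lambda(t)=\log(\rho/r(e^t))$, $\mu=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)$. Then $[z^n]Y(z,1)=\Theta(n^{-\beta-1}\rho^{-n})$, and
\[
\Ex[X_n]=\mu n+O(1),\qquad\frac{X_n-\mu n}{\sqrt n}\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad\Pr(|X_n-\mu n|\ge x)\le Ce^{-cx^2/n}.
\]
If $\sigma>0$, then $\Ex|X_n-\Ex[X_n]|=\sigma\sqrt{2n/\pi}+O(1)$, and
\[
\log\Pr\big(\pm(X_n-\Ex[X_n])\ge x_n\sigma\sqrt n\big)\sim-x_n^2/2
\]
whenever $x_n\to\infty$ and $x_n=o(\sqrt n)$. If the exponents of $z$ in $Y$ lie in one residue class modulo $d$, the same holds along this class, with analyticity required only for $z^d\ne\rho^d$.
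\end{lemma}
\begin{proof}
Uniform singularity analysis~\cite[Ch.~VI and Sec.~IX.7]{fs} gives
\[
[z^n]Y(z,u)=\frac{h(r(u),u)}{\Gamma(-\beta)}\,n^{-\beta-1}r(u)^{-n}(1+O(1/n))
\]
for complex $u$ near $1$, with an additional factor $d$ in the periodic case. Thus $\log\Ex[e^{tX_n}]-n\Lambda(t)$ is analytic and uniformly bounded on a disc around $0$. By Cauchy's estimates, $\Ex[X_n]=\mu n+O(1)$ and
\[
\log\Ex\big[e^{t(X_n-\Ex[X_n])}\big]=n\sigma^2t^2/2+O(|t|^2+n|t|^3)
\]
for small complex $t$. This yields the limit law. The tail bound is Chernoff's bound with $t=\pm cx/n$. The moderate deviation estimate follows from the G\"artner--Ellis theorem at speed $x_n^2$.

For the absolute moment we use $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}\,dt$. For small $\epsilon>0$ and $0\le t\le\epsilon$, the characteristic functions of $X_n-\Ex[X_n]$ and $\mathcal N(0,n\sigma^2)$ differ by $O((t^2+nt^3)e^{-n\sigma^2t^2/4})$. For $t>\epsilon$ they differ by at most $2$. Both ranges contribute $O(1)$ to the difference of the integrals.
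\end{proof}

\begin{thebibliography}{99}
\bibitem{bw} E.~A. Bender and N.~C. Wormald. The number of rooted convex polyhedra. \emph{Canad. Math. Bull.} 31, 1988.
\bibitem{bll} F.~Bergeron, G.~Labelle and P.~Leroux. \emph{Combinatorial Species and Tree-like Structures}. Cambridge University Press, 1998.
\bibitem{dz} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.
\bibitem{drmota} M.~Drmota. \emph{Random Trees}. Springer, 2009.
\bibitem{dfkkr} M.~Drmota, \'E.~Fusy, M.~Kang, V.~Kraus and J.~Ru\'e. Asymptotic study of subcritical graph classes. \emph{SIAM J. Discrete Math.} 25, 2011.
\bibitem{fs} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{fp} \'E.~Fusy and C.~Pivoteau. Leap generators for composition schemes. arXiv:2605.06471, 2026.
\bibitem{gw} Z.~Gao and N.~C. Wormald. The size of the largest components in random planar maps. \emph{SIAM J. Discrete Math.} 12, 1999.
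\bibitem{gnr} O.~Gim\'enez, M.~Noy and J.~Ru\'e. Graph classes with given 3-connected components: asymptotic enumeration and random graphs. \emph{Random Structures Algorithms} 42, 2013.
\bibitem{lls} X.~Li, Y.~Li and Y.~Shi. The asymptotic number of different rooted trees of a tree. arXiv:1207.3915, 2012.
\bibitem{ow} C.~Olsson and S.~Wagner. The distribution of the number of automorphisms of random trees. arXiv:2211.12801, 2022.
\bibitem{otter} R.~Otter. The number of trees. \emph{Ann. of Math. (2)} 49, 1948.
\bibitem{ps} K.~Panagiotou and B.~Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields} 170, 2018.
\bibitem{enriched} B.~Stufler. Random enriched trees with applications to random graphs. \emph{Electron. J. Combin.} 25(3), 2018.
\bibitem{source} B.~Stufler. Probabilistic enumeration and equivalence of nonisomorphic trees. \emph{Discrete Math. Theor. Comput. Sci.} 27:3, 2025. arXiv:2305.16453.
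\bibitem{planar} B.~Stufler. Asymptotic enumeration of unlabelled planar graphs. arXiv:2612.33692, 2026.
\bibitem{tutte} W.~T. Tutte. \emph{Connectivity in Graphs}. University of Toronto Press, 1966.
\end{thebibliography}

\end{document}
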